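\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\pa{\partial}
\newcommand\La{\Lambda}
\newcommand\M{{\mathcal M}}
\newcommand\E{{\mathcal E}}
\newcommand\FT{{\mathcal F}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the dispersive estimates for hyperbolic
equations with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
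\maketitle

\begin{abstract}
A short proof is given of the theorem of Ruzhansky and Smith on the
$L^p-L^q$ decay of solutions to strictly hyperbolic equations with
constant coefficients and general lower order terms. The oscillatory
integrals are estimated on flat slices of the frequency space, instead of
on level sets of the characteristic roots. No changes to curved
coordinates or localisations near critical points are then needed.
Multiple roots are handled by one contour integral.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the rate at which solutions of strictly
hyperbolic equations with constant coefficients decay in time. Equations
of high order with general lower order terms occur, for instance, as
dispersion relations of moment systems in kinetic theory. Their
characteristic roots are neither explicit nor homogeneous, and they may
collide. Ruzhansky and Smith showed that the decay rate can nevertheless
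be read off from a table of geometric properties of the roots
\cite[Theorem 2.18]{RS}. Our aim is to prove their theorem by a much
shorter route.

Let $D=-i\pa$, and let $u=u(t,x)$ solve the Cauchy problem
\begin{equation}\label{eq:CP}
P(D_t,D_x)u=0\quad(t>0),\qquad
D_t^lu(0,\cdot)=f_l\in C_0^\infty(\R^n)\quad(0\le l\le m-1).
\end{equation}
Here $P(\tau,\xi)=\tau^m+\sum_{j=1}^m c_j(\xi)\tau^{m-j}$, and $c_j$ is a
complex polynomial of degree at most $j$. We assume that $P$ is
\emph{strictly hyperbolic}: its principal part has real roots
$\varphi_1(\xi)<\dots<\varphi_m(\xi)$ for $\xi\ne0$. The roots
$\tau_1(\xi),\dots,\tau_m(\xi)$ of $P$ itself are the
\emph{characteristic roots}. The estimates in question are
\begin{equation}\label{eq:goal}
\|D_t^rD_x^\alpha u(t,\cdot)\|_{L^q}\le
CK(t)\sum_{l=0}^{m-1}\|f_l\|_{W_p^{N_p-l}},\qquad t\ge0,
\end{equation}
where $1\le p\le2$ and $\frac1p+\frac1q=1$.

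Section~\ref{sec:main} contains the statements, and
Section~\ref{sec:roots} the facts about roots that we need. Oscillatory
integrals are estimated in Sections~\ref{sec:convex}
and~\ref{sec:nonconvex}. The pieces are assembled in
Section~\ref{sec:decay}, and multiple roots are treated in
Section~\ref{sec:mult}. Section~\ref{sec:ext} gives two complements which
are not needed for the main theorem. No result of \cite{RS} is used. The
proof quotes three textbook results: the Riesz--Thorin theorem, the
one-dimensional van der Corput lemma, and the Tarski--Seidenberg theorem.

We write $\theta=\frac1p-\frac1q$,
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$,
$\|f\|_{W_p^N}=\|\langle D\rangle^Nf\|_{L^p}$ and $\pa_v=v\cdot\nabla$.
The norm of an operator from $L^p$ to $L^q$ is $\|\cdot\|_{p\to q}$.
Positive constants $C,c$ may change from line to line.

\subsection{Background}

Estimates of the form \eqref{eq:goal} go back to Strichartz \cite{Str}
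and Brenner \cite{Br} for the wave equation, and to Matsumura \cite{Ma}
for the dissipative wave equation. For homogeneous operators of any order,
Sugimoto \cite{Su94,Su96} expressed the rate through the orders of contact
between the level sets of the roots and their tangent lines. Lower order
terms were included in \cite{RS}; see also the survey
\cite[Section 2]{RW2}.

The central object is the integral
$\int e^{i(x\cdot\xi+t\tau(\xi))}a(\xi)\,d\xi$. In \cite{RS} it is
localised near the wave front and in narrow cones, and is then computed
along the level sets of $\tau$. This calls for uniform control of a family
of curved coordinate systems. In the convex case one also locates a
critical point by means of the Gauss map and applies a multidimensional
van der Corput lemma (see \cite{Ru}). Multiple roots are resolved there by
an induction based on explicit formulae for the amplitudes.

\subsection{Flat slices}

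We integrate along the level sets of the other term of the phase, that is,
over the hyperplanes $x\cdot\xi=\mathrm{const}$. The variable $x$ then
drops out. The restriction of $\tau$ to a hyperplane need not be convex.
However, convexity of the level sets gives
$\pm\pa_v^2\tau\ge-\La|\pa_v\tau|$ in every direction $v$, and this is
enough. Without convexity, it suffices to apply the van der Corput lemma
on straight lines. We have not seen the convex case treated in this way.

The other devices are known. The division into frequency zones is that of
\cite{RS}, and the dyadic decomposition is as in \cite{Br}. Radial
integration by parts for convex phases belongs to the line of work
\cite{Ra,BNW,Su94}, and the use of equivalent norms on polynomials in
\eqref{eq:S} is taken from \cite[Lemma 4.5]{RS} and \cite{Ru}.
Lemma~\ref{lem:ibp} is a form of a standard argument; compare
\cite[Lemma 2]{GU}. Squaring an integral to exploit its Hessian is also
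standard \cite[Chapter 8]{SS}, and stationary phase bounds with explicit
constants can be found in \cite{ABZ}. The contour of
Section~\ref{sec:mult} is that of John \cite[Chapter 5]{Jo}, with the
radius adapted to the time.

\section{Main results}\label{sec:main}

Throughout we fix $p$, $r$ and $\alpha$, and assume the stability
condition
\begin{equation}\label{eq:stable}
\Im\tau_j(\xi)\ge0\qquad(\xi\in\R^n,\ j=1,\dots,m).
\end{equation}
Let $Q_l(z,\xi)$ be the polynomial part of $z^{-l-1}P(z,\xi)$. It has
degree $m-1-l$ in $(z,\xi)$. Then
\begin{equation}\label{eq:rep}
D_t^rD_x^\alpha u=\sum_{l=0}^{m-1}E_l(t,D)f_l,\qquad
E_l(t,\xi)=\frac{\xi^\alpha}{2\pi i}\oint
e^{itz}\,\frac{z^rQ_l(z,\xi)}{P(z,\xi)}\,dz,
\end{equation}
where the contour surrounds all the roots. It is enough to check this for
$r=0$ and $\alpha=0$. In that case $P(D_t,\xi)E_l=0$ by Cauchy's theorem,
and $D_t^jE_l(0,\xi)=\delta_{jl}$ for $j<m$ because
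$Q_l/P=z^{-l-1}+O(|z|^{-m-1})$ as $z\to\infty$. From now on $l$ is fixed
as well.

Let $z^0$ be a root of $P(\cdot,\xi^0)$ of multiplicity $L$. By Rouch\'e's
theorem there are $d\in(0,1]$ and a ball $U$ about $\xi^0$ such that, for
$\xi\in U$, exactly $L$ roots $\tau_1,\dots,\tau_L$ lie in $|z-z^0|<d$,
while the others lie in $|z-z^0|>3d$. We call these $L$ roots a
\emph{cluster} at $\xi^0$. Its \emph{contribution} $\E(t,\xi)$ is the
expression for $E_l$ in \eqref{eq:rep} with the contour $|z-z^0|=2d$. Near
$\xi^0$, $E_l$ is the sum of the contributions of the clusters at $\xi^0$.
A simple root $\tau$ is smooth, and its contribution is
\begin{equation}\label{eq:simple}
\E(t,\xi)=e^{it\tau(\xi)}a(\xi),\qquad
a(\xi)=\frac{\xi^\alpha z^rQ_l(z,\xi)}{\pa_zP(z,\xi)}\bigg|_{z=\tau(\xi)}.
\end{equation}

\subsection{Complex and multiple roots}

Let $\M^\varepsilon=\{\xi:\dist(\xi,\M)<\varepsilon\}$. As in \cite{RS},
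we say that $\M\subset\R^n$ has \emph{codimension} (at least) $\ell$ if
$\meas\M^\varepsilon\le C\varepsilon^\ell$ for small $\varepsilon>0$.
Compact pieces of $C^1$ submanifolds of codimension $\ell$ have this
property.

\begin{thm}\label{thm:cluster}
Let $\tau_1,\dots,\tau_L$ be a cluster on $U$, and let $\M$ have
codimension $\ell$. Let $\chi(\xi)$ be a measurable function, possibly
depending on $t$, with $|\chi|\le1$ and $\chi=0$ outside $U$. Then
\[
\|\chi(D)\E(t,D)\|_{p\to q}\le C(1+t)^{L-1}K_0(t),\qquad t\ge0,
\]
in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\Im\tau_j\ge\delta>0$ on $U$ for $j\le L$, and
$K_0(t)=e^{-\delta t}$;
\item[\rm(ii)] $\Im\tau_j\ge c\dist(\xi,\M)^s$ on $U$ for $j\le L$, where
$s>0$, and $K_0(t)=(1+t)^{-\ell\theta/s}$;
\item[\rm(iii)] $\chi=0$ outside $\M^{1/t}$, and
$K_0(t)=(1+t)^{-\ell\theta}$.
\end{itemize}
\end{thm}

\subsection{Simple roots on the real axis}

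For real roots the decay comes from one of three geometric conditions.
Each of them carries an exponent $\kappa$.

\begin{defn}\label{def:geom}
Let $\tau$ be real and smooth near $\xi^0$, and let $\Sigma$ be its level
set through $\xi^0$. We consider the following conditions at $\xi^0$.
\begin{itemize}
\item[(H)] $\rank\Hess\tau(\xi^0)\ge k$. Here $\kappa=k/2$.
\item[(C)] $\nabla\tau(\xi^0)\ne0$, the level sets of $\tau$ are convex
near $\xi^0$, and \emph{every} tangent line at $\xi^0$ has contact of
order at most $\gamma$ with $\Sigma$. Here $\kappa=(n-1)/\gamma$.
\item[(N)] $\nabla\tau(\xi^0)\ne0$, and \emph{some} tangent line at
$\xi^0$ has contact of order at most $\gamma_0$ with $\Sigma$. Here
$\kappa=1/\gamma_0$.
\end{itemize}
\end{defn}

If $\nu$ is the unit normal and $v$ a unit tangent vector at $\xi^0$, the
corresponding plane section of $\Sigma$ is a curve $\xi^0+yv+h(y)\nu$. The
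\emph{order of contact} is the order of vanishing of $h$ at $y=0$, so it
is at least $2$. Convexity is needed only locally: when the level sets
near $\xi^0$ are written as graphs over a fixed small ball in the tangent
plane, each is the graph of a convex or of a concave function. Conditions
(C) and (N) concern $n\ge2$. For $n=1$ they give no decay, and are
replaced by (H) with $k=0$.

At large frequencies these conditions may degenerate, so we use a
quantitative form of them. Lemma~\ref{lem:type} provides the link.

\begin{defn}\label{def:type}
Let $\kappa>0$ and $\La\ge4$. A function $\psi$, real and smooth in the
ball $|\eta-\eta^0|<1/\La$, is \emph{of type $(\kappa,\La)$ at $\eta^0$}
if one of the following holds.
\begin{itemize}
\item[(H$'$)] $\Hess\psi(\eta^0)$ has $k\ge2\kappa$ eigenvalues of modulus
at least $1/\La$.
\item[(C$'$)] For an integer $2\le\gamma\le(n-1)/\kappa$ and a fixed sign,
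\begin{equation}\label{eq:C}
\pm\pa_v^2\psi\ge-\La|\pa_v\psi|,\qquad
\sum_{j=1}^\gamma|\pa_v^j\psi|\ge\frac1\La
\end{equation}
in the whole ball, for all unit vectors $v$.
\item[(N$'$)] $|\pa_v^j\psi(\eta^0)|\ge1/\La$ for some unit vector $v$ and
some integer $2\le j\le1/\kappa$.
\end{itemize}
\end{defn}

This property persists if $\La$ is increased or $\kappa$ is decreased.

\begin{thm}\label{thm:osc}
Let $a\in C_0^\infty(\R^n)$, and let $\psi$ be of type $(\kappa,\La)$ at
every point of $\supp a$. Then
\begin{equation}\label{eq:osc}
\Big|\int e^{i(x\cdot\eta+t\psi(\eta))}a(\eta)\,d\eta\Big|
\le C\La^{C_0}(1+t)^{-\kappa},\qquad x\in\R^n,\ t\ge0.
\end{equation}
The exponent $C_0$ depends only on $n$ and $\kappa$. The constant $C$
depends only on $n$, $\kappa$, the diameter of $\supp a$, and bounds for
finitely many derivatives of $a$ and $\psi$ within distance $1/\La$ of
$\supp a$.
\end{thm}

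For $\kappa=0$, estimate \eqref{eq:osc} holds trivially for every real
$\psi$, with $C_0=0$. We shall not mention this case again.

\subsection{The decay table}

\begin{thm}[Ruzhansky--Smith]\label{thm:main}
Let $P$ be strictly hyperbolic and satisfy \eqref{eq:stable}. Suppose that
there is a finite list of rows of the table below, with fixed values of
the parameters, such that every cluster satisfies a listed row when its
ball $U$ is small enough. For large $|\xi^0|$ only rows 1--4 are allowed.
\begin{center}\upshape\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|l|l|l|}\hline
&Cluster&Property&Rate\\\hline\hline
1&at most $L$ roots, off the axis&$\Im\tau_j\ge\delta>0$&
$(1+t)^{L-1}e^{-\delta t}$\\\hline
2&&(H), rank $k$&$(1+t)^{-k\theta/2}$\\
3&one root, on the axis&(C), index $\gamma$&
$(1+t)^{-(n-1)\theta/\gamma}$\\
4&&(N), index $\gamma_0$&$(1+t)^{-\theta/\gamma_0}$\\\hline
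5&at most $L$ roots, meeting the axis&$\Im\tau_j\ge c\dist(\xi,\M)^s$&
$(1+t)^{L-1-\ell\theta/s}$\\\hline
6&at most $L$ roots, on the axis&they coincide on $\M$&
$(1+t)^{L-1-\ell\theta}$\\\hline
\end{tabular}
\end{center}
Here $\M$ has codimension $\ell$. Row 6 refers to a shrinking region: the
contribution of such a cluster to the solution is cut off to $\M^{1/t}$.

Let $K(t)$ be the largest of the listed rates. Then \eqref{eq:goal} holds
for every $1\le p\le2$, $r$ and $\alpha$, with some $N_p=N_p(\alpha,r)$.
\end{thm}

\begin{rem}
The table merges the two tables of \cite[Theorem 2.18]{RS}, in which
$k=n$ or $k=n-1$. The restriction in row 6 is the one made there, where
the rate is given for $\theta=1$. Of the regularity assumptions attached
to rows 3 and 4 in \cite[Theorems 2.8 and 2.12]{RS}, we keep only
$\nabla\tau\ne0$. We need no smoothness of $\M$, and row 1 has $L-1$ in
place of $L$.

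Two points of reading should be noted. First, the factor $\theta$ is
missing from row 4 in the large frequency table of \cite{RS}. This is a
misprint: it is present in \cite[Theorem 2.12]{RS}, and a real root gives
no decay in $L^2$. Secondly, $L$ counts all the roots that meet, as in
\cite[Section 2.1]{RS}. The value $L=2$ suggested informally in
\cite[Section 2.4]{RS} for $(\pa_t^2-\Delta)(\pa_t^2-2\Delta)$ cannot be
used. Indeed, for $r=0$ and $\alpha=0$ this operator has
$E_3(t,\xi)=t^3E_3(1,t\xi)$, so the $L^1-L^\infty$ rate in $|\xi|<1/t$ is
exactly $t^{3-n}$.
\end{rem}

\subsection{Outline of the method}

We cut $E_l$ into finitely many pieces at bounded frequencies and into
dyadic pieces at large frequencies. For each piece $\mu$, Plancherel's
theorem and the Riesz--Thorin theorem give
\begin{equation}\label{eq:RT}
\|\mu(D)\|_{p\to q}\le
\|\FT^{-1}\mu\|_{L^\infty}^{\theta}\|\mu\|_{L^\infty}^{1-\theta}
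\le\|\mu\|_{L^1}^{\theta}\|\mu\|_{L^\infty}^{1-\theta},
\end{equation}
where $\FT^{-1}\mu(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\mu(\xi)\,d\xi$. In
rows 1, 5 and 6 only the size of $\mu$ matters. In rows 2--4 we use
Theorem~\ref{thm:osc}. On the dyadic pieces $\La$ grows at most
polynomially with the frequency, and this growth is absorbed by $N_p$.

\section{Properties of the characteristic roots}\label{sec:roots}

\subsection{Geometric properties}

\begin{lem}\label{lem:type}
Suppose that at each point of a compact set $\tau$ satisfies {\rm(H)},
{\rm(C)} or {\rm(N)}, with exponent at least $\kappa$. Then, for some
$\La$, it is of type $(\kappa,\La)$ at all points of this set.
\end{lem}

\begin{proof}
By compactness it suffices to find $\La$ in a neighbourhood of one point
$\xi^0$. Condition (H) gives (H$'$) by continuity.

In the other two cases, $\tau(\xi^0+yv+h(y)\nu)=\tau(\xi^0)$ and
$\pa_\nu\tau\ne0$. By the mean value theorem,
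$|\tau(\xi^0+yv)-\tau(\xi^0)|$ is comparable to $|h(y)|$. Hence the order
of contact in the direction $v$ is the least $j\ge1$ with
$\pa_v^j\tau(\xi^0)\ne0$. Thus (N) gives (N$'$) by continuity.

Under (C) we get $\sum_{j=1}^\gamma|\pa_v^j\tau(\xi^0)|>0$ for all unit
vectors $v$, the term $j=1$ taking care of those which are not tangent.
By compactness of the sphere, the second inequality in \eqref{eq:C} holds
near $\xi^0$.

For the first inequality, take $\nu$ as the last coordinate direction and
write the level set $\tau=\lambda$ as $\xi_n=h_\lambda(\xi')$. For
$\lambda^0=\tau(\xi^0)$ the function $h_{\lambda^0}$ is not affine, since
the contact is finite. If it is convex, it is therefore not a limit of
concave functions, and $h_\lambda$ is convex for all $\lambda$ near
$\lambda^0$. The concave case is symmetric. Differentiating
$\tau(\xi',h_\lambda(\xi'))=\lambda$ twice gives
$\pa_e^2\tau=-\pa_{\xi_n}\tau\;\pa_{e'}^2h_\lambda$ for vectors
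$e=(e',e_n)\perp\nabla\tau$. So $\pm\pa_e^2\tau\ge0$ for all such $e$,
with one sign in a neighbourhood of $\xi^0$. A unit vector $v$ differs
from its projection $e$ on $(\nabla\tau)^\perp$ by a vector of length
$|\pa_v\tau|/|\nabla\tau|$. Consequently
\[
\pm\pa_v^2\tau\ge-|\pa_v^2\tau-\pa_e^2\tau|
\ge-2\,\frac{\|\Hess\tau\|}{|\nabla\tau|}\,|\pa_v\tau|.\qedhere
\]
\end{proof}

\subsection{Behaviour at large frequencies}

\begin{prop}\label{prop:large}
For large $|\xi|$ the roots have distinct real parts; number them in the
order of these. Let $\tau=\tau_j$ be one of them, let $a$ be as in
\eqref{eq:simple}, and put
\[
\psi_R(\eta)=R^{-1}\tau(R\eta),\qquad
a_R(\eta)=R^{l-r-|\alpha|}a(R\eta).
\]
\begin{itemize}
\item[\rm(i)] On $\frac14\le|\eta|\le4$, the functions $\psi_R$ and $a_R$
converge uniformly with all derivatives as $R\to\infty$. The limit of
$\psi_R$ is $\varphi_j$.
\item[\rm(ii)] Suppose that at all large $\xi$ the root $\tau$ is real and
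satisfies {\rm(H)}, {\rm(C)} or {\rm(N)}, with exponent at least $\kappa$.
Then there is $A>0$ such that, for large $R$, $\psi_R$ is of type
$(\kappa,R^A)$ at all points of $\frac12\le|\eta|\le2$.
\end{itemize}
For $n=1$ the same holds on each half-line separately.
\end{prop}

\begin{proof}
(i) The functions $\widetilde P=R^{-m}P(Rz,R\eta)$ and
$\widetilde Q=R^{l+1-m}Q_l(Rz,R\eta)$ are polynomials in $z$, $\eta$ and
$\varepsilon=1/R$. At $\varepsilon=0$ the roots of $\widetilde P$ are the
distinct real numbers $\varphi_j(\eta)$. By the implicit function theorem
and compactness of the annulus, they continue to roots with distinct real
parts which are smooth in $(\eta,\varepsilon)$ for small $|\varepsilon|$.
These are the functions $\psi_R$. Also,
$a_R=\eta^\alpha z^r\widetilde Q/\pa_z\widetilde P$ at $z=\psi_R$, which
is smooth in $(\eta,\varepsilon)$ too.

(ii) We use the Tarski--Seidenberg theorem in the following form
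\cite[Appendix A.2]{Ho}. If the graph of a real function on a half-line
$[R_1,\infty)$ can be defined by finitely many polynomial inequalities,
logical connectives and quantifiers over $\R$, then the function is
bounded by a power of $R$ for large $R$.

Let $\La(R)$ be the infimum of those $\La$ for which $\psi_R$ is of type
$(\kappa,\La)$ on $\frac12\le|\eta|\le2$. Conditions (H), (C) and (N) are
invariant under dilations, so $\La(R)$ is finite for large $R$ by
Lemma~\ref{lem:type}. Its graph is of the above kind. Indeed, $\tau$ is
the root of $P$ with the $j$th smallest real part, its derivatives are
rational functions of $(\tau,\xi)$, and Definition~\ref{def:type} consists
of finitely many algebraic conditions on finitely many derivatives. Hence
$\La(R)<R^A$ for some $A$ and all large $R$.
\end{proof}

\section{Oscillatory integrals: the convex case}\label{sec:convex}

In this section and the next we prove Theorem~\ref{thm:osc}. We may assume
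that $t\ge1$. Constants $C$ are as in the theorem, so they do not depend
on $\La$. We write $\lesssim$ for an inequality up to a factor
$C\La^{C_0}$.

Let $c_*\le\frac12$ be a small constant, independent of $\La$, to be fixed
below. A partition of unity at scale $c_*/\La$ splits $a$ into
$\lesssim1$ pieces, whose derivatives of any fixed order are $\lesssim1$.
So we may replace $a$ by one such piece, supported in the interior of the
ball
\[
B=\{\eta:|\eta-\eta^0|\le c_*/\La\},
\]
where $\psi$ is of type $(\kappa,\La)$ at $\eta^0$.

\subsection{Integration by parts}

\begin{lem}\label{lem:ibp}
Let $X$ be a smooth real vector field with constant divergence on a
Euclidean space. Let $b\in C_0^\infty$, let $\Phi$ be real and smooth near
$\supp b$, and put $w=X\Phi$. Suppose that for some $G\ge1$ we have
$w\ge0$, $|X^jw|\le Gw$ and $|X^jb|\le G$ on $\supp b$, for $0\le j\le N$.
Then, with $C$ depending only on $N$ and $\diver X$,
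\[
\Big|\int e^{it\Phi}b\,\Big|\le CG^{N+1}\int_{\supp b}(1+tw)^{-N}.
\]
\end{lem}

\begin{proof}
Put $\omega=(1+tw)^{-1}$, so that $e^{it\Phi}=\omega(1-iX)e^{it\Phi}$.
Integration by parts gives $\int e^{it\Phi}b=\int e^{it\Phi}T^Nb$, where
$Tb=(1+iX+i\diver X)(\omega b)$. By induction, $X^j\omega$ is $\omega$
times a polynomial of degree at most $j$ in
$t\omega Xw,\dots,t\omega X^jw$. These quantities are bounded by
$Gt\omega w\le G$. Hence $|X^j\omega|\le CG^j\omega$, and
$|T^Nb|\le CG^{N+1}\omega^N$.
\end{proof}

\subsection{Convex level sets: Theorem \ref{thm:osc} under (C$'$)}

Taking complex conjugates if necessary, we assume that the sign in
\eqref{eq:C} is $+$. The function $x\cdot\eta$ is constant on each member
of a family of parallel hyperplanes. By Fubini's theorem it is enough to
show that
\begin{equation}\label{eq:slice}
\Big|\int_\Pi e^{it\psi}a\,\Big|\lesssim t^{-(n-1)/\gamma}
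\end{equation}
for every hyperplane $\Pi$ meeting $B$.

Let $\zeta$ be a point where $\psi$ attains its minimum on the compact
convex set $\Pi\cap B$. It may lie on the boundary. On $\Pi$ we take the
vector field $X=(\eta-\zeta)\cdot\nabla$, which has divergence $n-1$, and
we put $w=X\psi$. Fix a point $\eta=\zeta+\rho v$ of $\Pi\cap B$, where
$|v|=1$ and $0<\rho\le2c_*/\La$, and let
\[
g(y)=\pa_v\psi(\zeta+yv),\qquad0\le y\le\rho.
\]
Along this ray $X=\rho\,\pa_\rho$ and $w=\rho g(\rho)$.

We have $g(0)\ge0$ by the choice of $\zeta$, and $g'\ge-\La|g|$ by
\eqref{eq:C}. On an interval where $g<0$, the function $e^{-\La y}g$ is
therefore non-decreasing, so $g$ cannot pass from zero to a negative
value. Thus $g\ge0$. It follows that $e^{\La y}g$ is non-decreasing, and
since $\La\rho\le1$,
\begin{equation}\label{eq:mono}
0\le g(y)\le3g(\rho),\qquad0\le y\le\rho.
\end{equation}

Put $S=\sum_{j=0}^{\gamma-1}\rho^j|g^{(j)}(\rho)|$. The second inequality
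in \eqref{eq:C} gives $S\ge\rho^{\gamma-1}/\La$, and hence
$\rho^\gamma\le2c_*S$. By Taylor's formula, the polynomial
$\sum_{j<\gamma}(-\rho)^jg^{(j)}(\rho)\,y^j/j!$ differs from
$g(\rho-\rho y)$ by at most $C\rho^\gamma$ on $0\le y\le1$. All norms on
the polynomials of degree less than $\gamma$ are equivalent, so
\eqref{eq:mono} yields
\begin{equation}\label{eq:S}
S\le C\big(g(\rho)+\rho^\gamma\big)\le Cg(\rho)+2Cc_*S.
\end{equation}
This $C$ does not depend on $c_*$. Choosing $c_*\le1/(4C)$, we obtain
$\rho S\le2Cw$, and in particular
\[
|\eta-\zeta|^\gamma\le2C\La\,w(\eta).
\]

Now $X^jw$ is a linear combination of the terms $\rho^{i+1}g^{(i)}(\rho)$
with $i\le j$. These are bounded by $\rho S$ if $i<\gamma$, and by
$C\rho^{\gamma+1}\le C\rho S$ if $i\ge\gamma$. So $|X^jw|\le Cw$, and
Lemma~\ref{lem:ibp} with $N=n$ gives
\[
\Big|\int_\Pi e^{it\psi}a\,\Big|\lesssim
\int_\Pi\big(1+t|\eta-\zeta|^\gamma\big)^{-n}\,d\eta
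=Ct^{-(n-1)/\gamma}.
\]
This is \eqref{eq:slice}.

\section{Oscillatory integrals: the other cases}\label{sec:nonconvex}

\subsection{Rank of the Hessian: Theorem \ref{thm:osc} under (H$'$)}

Let $H=\Hess\psi(\eta^0)$, and let $V$ be the span of orthonormal
eigenvectors for the $k$ eigenvalues in (H$'$). For small $c_*$ we have
$\|\Hess\psi-H\|\le1/(2\La)$ on $B$. By Fubini's theorem it is enough to
estimate the integral $I$ of $e^{i(x\cdot\eta+t\psi)}a$ over a translate
$\Pi$ of $V$. Expanding $I\bar I$ gives
\[
|I|^2\le\int_V\Big|\int_\Pi e^{it(\psi(\eta+h)-\psi(\eta))}
a(\eta+h)\overline{a(\eta)}\,d\eta\Big|\,dh.
\]
For $h\ne0$ we apply Lemma~\ref{lem:ibp} to the inner integral, with
$X=\pa_e$ and $e=Hh/|Hh|\in V$. When $\eta$ and $\eta+h$ lie in $B$,
\[
w(\eta)=\int_0^1e\cdot\Hess\psi(\eta+yh)h\,dy\ge\frac{|h|}{2\La},
\qquad|X^jw|\le C|h|\lesssim w.
\]
Therefore $|I|^2\lesssim\int_V(1+t|h|)^{-k-1}\,dh=Ct^{-k}$.

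\subsection{No convexity: Theorem \ref{thm:osc} under (N$'$)}

The van der Corput lemma \cite[Chapter VIII, \S1.2]{St} states that
$|\int e^{i\phi}b|\le C_j\lambda^{-1/j}\|b'\|_{L^1}$ if
$b\in C_0^\infty(\R)$, $j\ge2$, and $\phi$ is real with
$|\phi^{(j)}|\ge\lambda>0$ on an interval containing $\supp b$. For small
$c_*$ we have
\[
\big|\pa_v^j(x\cdot\eta+t\psi)\big|=t|\pa_v^j\psi|\ge t/(2\La)
\quad\text{on }B.
\]
So the integral over each line parallel to $v$ is $\lesssim t^{-1/j}$.
Fubini's theorem completes the proof of Theorem~\ref{thm:osc}.\qed

\section{Decay of solutions: Theorem \ref{thm:main}}\label{sec:decay}

By \eqref{eq:rep} we must show that
$\|E_l(t,D)\langle D\rangle^{l-N}\|_{p\to q}\le CK(t)$ for some $N$. Take
a dyadic partition of unity
\[
1=\chi_0(\xi)+\sum_R\beta(\xi/R),\qquad R=R_0,\,2R_0,\,4R_0,\dots,
\]
where $\chi_0,\beta\in C_0^\infty(\R^n)$,
$\supp\beta\subset\{\frac12\le|\eta|\le2\}$, and $R_0$ is large.

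\subsection{Bounded frequencies}

Each point of $\supp\chi_0$ is the centre of a ball $U$ on which all its
clusters satisfy their rows. A finite partition of unity writes
$\chi_0\langle\xi\rangle^{l-N}E_l$ as a finite sum of terms $\chi\E$ with
$\chi\in C_0^\infty(U)$. In rows 1, 5 and 6 (with the cut-off prescribed
in row 6), the required bound is Theorem~\ref{thm:cluster}. In rows 2--4
we have $\chi\E=e^{it\tau}\chi a$. If $U$ is small, the proof of
Lemma~\ref{lem:type} shows that $\tau$ is of type $(\kappa,\La)$ on $U$,
for the exponent $\kappa$ of the row and some $\La$. Then
Theorem~\ref{thm:osc} and \eqref{eq:RT} give the bound
$C(1+t)^{-\kappa\theta}$.

\subsection{Large frequencies}

Here the roots are simple, and $E_l$ is a sum of $m$ terms
\eqref{eq:simple}. Consider one root $\tau$; if $n=1$, consider it on one
half-line. Let $\delta$ and $\kappa$ be the least values occurring in the
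listed rows 1 and 2--4, respectively. By continuity and connectedness,
either $\Im\tau\ge\delta$ for all large $\xi$, or $\tau$ is real for all
large $\xi$. Put $\sigma=N-r-|\alpha|$ and
\[
\mu_R(\xi)=e^{it\tau(\xi)}a(\xi)\langle\xi\rangle^{l-N}\beta(\xi/R).
\]
Then $\mu_R(R\eta)=R^{-\sigma}e^{itR\psi_R(\eta)}b_R(\eta)$, where
$b_R=(R^{-2}+|\eta|^2)^{(l-N)/2}a_R\beta$. By
Proposition~\ref{prop:large}(i), all derivatives of $b_R$ and $\psi_R$ are
bounded uniformly in $R$.

If $\Im\tau\ge\delta$, then \eqref{eq:RT} gives at once
\begin{equation}\label{eq:dy1}
\|\mu_R(D)\|_{p\to q}\le CR^{n\theta-\sigma}e^{-\delta t}.
\end{equation}
If $\tau$ is real, we write
\[
\FT^{-1}\mu_R(x)=(2\pi)^{-n}R^{n-\sigma}
\int e^{i(Rx\cdot\eta+tR\psi_R(\eta))}b_R(\eta)\,d\eta.
\]
By Proposition~\ref{prop:large}(ii), Theorem~\ref{thm:osc} applies with
$\La=R^A$, and \eqref{eq:RT} gives
\begin{equation}\label{eq:dy2}
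\|\mu_R(D)\|_{p\to q}\le
CR^{(n+AC_0)\theta-\sigma}(1+tR)^{-\kappa\theta}.
\end{equation}
In both cases the sum over $R$ is at most $CK(t)$ once $N$ is large. This
proves Theorem~\ref{thm:main}, given Theorem~\ref{thm:cluster}.\qed

\section{Estimates around multiplicities: Theorem \ref{thm:cluster}}
\label{sec:mult}

Fix $\xi\in U$ and $t\ge0$, and put $\varepsilon=d/(1+t)$. The union of
the discs $|z-\tau_j(\xi)|<\varepsilon$, $j\le L$, lies in $|z-z^0|<2d$.
By Cauchy's theorem we may compute $\E(t,\xi)$ by integrating over the
boundary of this union. The boundary consists of circular arcs of total
length at most $2\pi L\varepsilon$. Its points are at distance at least
$\varepsilon$ from every root of the cluster, and at least $d$ from the
other roots. On it we therefore have
\[
|P(z,\xi)|\ge\varepsilon^Ld^{m-L},\qquad
|e^{itz}|\le e^{\varepsilon t}e^{-t\min_{j\le L}\Im\tau_j(\xi)},\qquad
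|\xi^\alpha z^rQ_l(z,\xi)|\le C.
\]
Since $\varepsilon t\le1$, it follows that
\begin{equation}\label{eq:cluster}
|\E(t,\xi)|\le C(1+t)^{L-1}e^{-t\min_{j\le L}\Im\tau_j(\xi)}.
\end{equation}

We now apply \eqref{eq:RT} to $\mu=\chi\E$. As $U$ is bounded, case (i) is
immediate, and so is the range $t\le1$ in the other cases. Let $t\ge1$. By
\eqref{eq:stable} we have $\|\mu\|_{L^\infty}\le Ct^{L-1}$. Also,
$\meas(U\cap\M^y)\le Cy^\ell$ for all $y>0$. In case (iii) this gives
$\|\mu\|_{L^1}\le Ct^{L-1-\ell}$. In case (ii) it gives
\[
\int_Ue^{-ct\dist(\xi,\M)^s}\,d\xi
=\int_0^\infty e^{-y}\meas\{\xi\in U:ct\dist(\xi,\M)^s<y\}\,dy
\le Ct^{-\ell/s},
\]
so that $\|\mu\|_{L^1}\le Ct^{L-1-\ell/s}$. Theorem~\ref{thm:cluster}
follows, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Extensions}\label{sec:ext}

\subsection{Explicit Sobolev orders}

Theorem~\ref{thm:main} leaves $N_p$ unspecified. Suppose now that the
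conditions on the real roots hold uniformly at infinity, in the sense that
$\psi_R$ is of type $(\kappa,\La)$ with $\La$ independent of $R$.
Uniformity of this kind enters \cite{RS} through condition (CT2) in the
proof of Theorem 4.8, and it is an explicit hypothesis in \cite{RW1}. In
this situation the Tarski--Seidenberg theorem is not needed, and
\eqref{eq:dy2} holds with $A=0$. So any $N_p>n\theta+r+|\alpha|$ is
admissible.

For $1<p\le2$, the embeddings $L^p\subset B^0_{p,2}$ and
$B^0_{q,2}\subset L^q$ \cite[Theorem 6.4.4]{BL} give
$\|\sum_R\mu_R(D)\|_{p\to q}\le C\sup_R\|\mu_R(D)\|_{p\to q}$. By
\eqref{eq:dy1} and \eqref{eq:dy2} we may then take
$N_p=n\theta+r+|\alpha|$. For a real root and $t\ge1$ we may take
$N_p=(n-\kappa)\theta+r+|\alpha|$. These are the orders in
\cite[Theorems 2.1, 2.8 and 2.12]{RS}.

\subsection{Outside the shrinking region}

For real roots meeting at an isolated point, the region left out in row 6
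can be treated by the same dyadic argument, with $R\to0$. Translations in
$\xi$ and $\tau$ do not change the modulus of a kernel, so let the roots
meet at $\xi=0$ with the value $0$. Suppose that, for small $R$, the
functions $\psi_R(\eta)$ and $R^ja(R\eta)$ have uniformly bounded
derivatives on $\frac14\le|\eta|\le4$, and that $\psi_R$ is of a fixed
type $(\kappa,\La)$ on $\supp\beta$. Then Theorem~\ref{thm:osc} gives
\begin{equation}\label{eq:small}
\big\|\FT^{-1}\big(e^{it\tau}a\,\beta(\cdot/R)\big)\big\|_{L^\infty}
\le CR^{n-j}(1+tR)^{-\kappa}.
\end{equation}
Further factors $\chi(\xi)$ and $1-\vartheta(t\xi)$, with
$\chi,\vartheta\in C_0^\infty(\R^n)$, do not affect this bound. For large
$t$, the sum over dyadic $c/t\le R\le1$ is $O(t^{-\kappa})$ if
$j<n-\kappa$, $O(t^{-\kappa}\log t)$ if $j=n-\kappa$, and $O(t^{j-n})$ if
$j>n-\kappa$. For two roots, which is the case stated in
\cite[Proposition 7.6]{RS}, one can say more.

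\begin{prop}\label{prop:cone}
Let $n\ge2$, and let $\tau_1\le\tau_2$ be a cluster of two real roots at
the origin, with $\tau_1(0)=\tau_2(0)=0$ and $\tau_2-\tau_1\ge c|\xi|$. If
$\chi\in C_0^\infty(\R^n)$ is supported close to the origin, then
\[
\|\FT^{-1}(\chi\E)\|_{L^\infty}\le C(1+t)^{-(n-1)/2}.
\]
The same holds with $\chi(\xi)(1-\vartheta(t\xi))$ in place of $\chi$.
\end{prop}

\begin{proof}
The sums $\tau_1^j+\tau_2^j=\frac1{2\pi i}\oint z^j\,\pa_zP/P\,dz$ are
smooth in $\xi$. Hence $\tau_{1,2}=g\mp\sqrt h$ with $g$ and $h$ smooth,
$g(0)=h(0)=0$ and $h\ge c^2|\xi|^2/4$. The quadratic part $h_2$ of $h$ is
therefore positive definite. As $R\to0$, the functions $\psi_R$ converge
with all derivatives to $\nabla g(0)\cdot\eta\mp\sqrt{h_2(\eta)}$, whose
Hessian has rank $n-1$. Moreover, $P=((z-g)^2-h)P_1$ with $P_1$ smooth and
$P_1(0,0)\ne0$, so $\pa_zP=\mp2\sqrt h\,P_1$ at the two roots. Thus
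\eqref{eq:small} holds with $j=1$ and $\kappa=(n-1)/2$. For $R\le1$ its
right-hand side is at most $CR^{(n-1)/2}(1+t)^{-(n-1)/2}$, and we sum over
all small dyadic $R$.
\end{proof}

In \cite[Proposition 7.6]{RS} the radial derivatives of both roots are
assumed to be bounded away from zero. For $n\ge2$ this implies
$\tau_2-\tau_1\ge c|\xi|$. Indeed, each root then has a constant sign and
modulus at least $c|\xi|$, and the two signs are opposite because
$\tau_1+\tau_2$ is differentiable at the origin. The exponent $(n-1)/2$ is
at least as large as the exponents $(n-1)/\gamma$ and $1/\gamma_0$ given
there.

\end{document}
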